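\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Coarse B\'ezout bounds at typical and exceptional radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coarse count of zeros of an entire self-map of $\C^n$ in a ball is known to be bounded by the power $2n-1$ of the logarithm of the maximum modulus. It has been asked whether this power can be lowered to $n$. We prove that the optimal power $n$ is valid on average over the radius, and at all radii outside a very small exceptional set. We also show that exceptional radii do occur: for every $n\geq 3$ the bound with power $n$ is false, even for a single map of exponential type.
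\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The coarse transcendental B\'ezout problem}
Let $f:\C^n\to\C^m$ be an entire map, let $B_r$ be the closed ball of radius $r$ about the origin, and put $\mu(f,r)=\max_{B_r}|f|$. For $n=m=1$, Jensen's formula bounds the number of zeros of $f$ in terms of $\log\mu$, which thus plays the part of a degree.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.} Cornalba and Shiffman \cite{CS} showed that there is no such bound for $n=m\geq2$.

A bound reappears if zeros are counted coarsely. Let $\zeta(f,r,\delta)$ be the number of those connected components of $\{|f|\leq\delta\}\cap B_r$ in which $f$ has a zero. Buhovsky, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite[Theorem 1.2]{BPPSS} proved that for $m=n$, $a>1$ and $0<\delta<\mu(f,ar)/2$,
\begin{equation}\label{eq:old}
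\zeta(f,r,\delta)\leq C(a,n)\,K^{2n-1},\qquad K=\log\frac{\mu(f,ar)}{\delta}.
\end{equation}
B\'ezout's theorem suggests $K^n$ instead, and for the map $(e^{z_1}+1,\dots,e^{z_n}+1)$ with small $\delta$ the count has this order at all large radii. In \cite[Remark 1.3]{BPPSS} the authors ask whether $2n-1$ can be improved, possibly to $n$. To our knowledge, neither \eqref{eq:old} nor the lower bound $K^n$ has been improved since. We show that the answer depends on the radius.

\subsection{Typical radii}
Our first result gives the power $n$, with no extra hypothesis on the map.

\begin{theorem}\label{thm:upper}
Let $f:\C^n\to\C^m$ be entire, $a>1$, $r>0$, $0<\delta<\mu(f,ar)/2$, and let $K=\log(\mu(f,ar)/\delta)$. Then\footnote{The integrand is a step function by subanalyticity. In any case, the proof bounds the integral of a measurable majorant.}
\begin{equation}\label{eq:mean}
\frac1r\int_0^r\zeta(f,s,\delta)\,ds\leq C K^n .
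\end{equation}
Moreover, for every $\eps\in(0,1)$ the inequality
\begin{equation}\label{eq:most}
\zeta(f,s,\delta)\leq CK^n\Big(\log\frac2\eps\Big)^{2n}
\end{equation}
holds for all $s\in(0,r]$ outside a set of measure at most $\eps r$. The constant $C$ depends only on $a$ and $n$.
\end{theorem}

The exponential map above shows that $K^n$ is optimal in both estimates. By \eqref{eq:most}, the radii at which the count exceeds $CK^{n+\eta}$ have relative measure at most $2\cdot2^{-K^{\eta/(2n)}}$. Here are two consequences; the first holds at every radius.

\begin{cor}\label{cor:deep}
In the setting of Theorem \ref{thm:upper}, at most $CK^n(\log(2/\eps))^{2n}$ components of $\{|f|\leq\delta\}\cap B_r$ contain a zero of $f$ lying in $B_{(1-\eps)r}$.
\end{cor}

\begin{cor}\label{cor:order}
Let $f$ be entire and non-constant, $a>1$ and $\delta>0$. For all $r$ outside a set of finite Lebesgue measure,
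\[
\zeta(f,r,\delta)\leq C(a,n)\Big(\log\frac{\mu(f,ar)}{\delta}\Big)^n(\log r)^{2n}.
\]
In particular, if $f$ has order at most $\rho$, then $\zeta(f,r,\delta)\leq r^{n\rho+o(1)}$ outside such a set.
\end{cor}

\subsection{Exceptional radii}
One might hope to remove the exceptional set. For $n\geq3$ this is impossible.

\begin{theorem}\label{thm:lower}
Let $n\geq3$, let $v$ be an integer with $1\leq v\leq n/3$, and put
\[
\kappa=n+\frac{v(n-2v)}{n-v}.
\]
There exist an entire map $f:\C^n\to\C^n$ with $\log\mu(f,r)=O(r)$, radii $r_j\to\infty$ and $c>0$ such that, for every $\delta>0$ and all large $j$,
\[
\zeta(f,r_j,\delta)\geq c\,r_j^{\kappa}.
\]
Hence the exponent in \eqref{eq:old} cannot be replaced by any number less than $\kappa$, and in particular not by $n$.
\end{theorem}

For $n=3$ we get $\kappa=7/2$. For large $n$, the best choice of $v$ gives $\kappa\sim(4-2\sqrt2)n\approx1.17\,n$. The same construction shows that a power of $\log(2/\eps)$ is needed in \eqref{eq:most}, see Remark \ref{rmk:log}.

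\subsection{Long bars of polynomial maps}
Theorem \ref{thm:upper} rests on an algebraic statement about persistence barcodes. The definition of the bars is recalled in Section \ref{sec:bars}.

\begin{theorem}\label{thm:bars}
Let $F:\C^n\to\C^m$ be a proper polynomial map of degree at most $k$, and let $0<\eps\leq1$. The degree zero barcode of $|F|^2$ has at most
\[
C(n)\,k^n\Big(\log\frac2\eps\Big)^{2n}
\]
bars which start below $1$ and have length greater than $\eps$.
\end{theorem}

Treating $|F|^2$ as a real polynomial in $2n$ variables only gives $O(k^{2n})$ bars. Thus long bars obey the complex B\'ezout bound rather than the real one.

\subsection{Discussion}
We do not determine the best exponent $\beta_n$ which is valid at \emph{all} radii, and at the exceptional radii we have no upper bound better than \eqref{eq:old}. For $n\geq3$ we know that
\[
n<\max_{1\leq v\leq n/3}\frac{n^2-2v^2}{n-v}\leq\beta_n\leq2n-1 .
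\]
Our construction does not apply when $n=2$.

\begin{question}
Is $\beta_2=2$? Is the above lower bound for $\beta_n$ sharp?
\end{question}

\section*{Organization of the paper}
In Section \ref{sec:upper} we prove Theorem \ref{thm:bars} and deduce Theorem \ref{thm:upper} and its corollaries. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, which is independent of Section \ref{sec:upper}. Section \ref{sec:comparison} compares our results with earlier work.

\section{Proofs of the upper bounds}\label{sec:upper}

Let us first describe the idea. We mark one point for each long bar, and embed $\C^n$ in a projective space by polynomials of degree $O(k)$, chosen so that the marked points are evenly spread. The image has volume $O(k^n)$, however distorted the embedding is. It follows that a fraction $c/k^n$ of the marked points lies in a single piece of $\C^n$ which covers a ball with a bounded number of sheets. On this piece, Taylor polynomials of degree $O(\log(2/\eps))$ detect all the long bars.

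We use three standard facts, see \cite{Chirka}. Let $\omega=\pi^n/n!$ and let $D$ be the open unit ball of $\C^n$.
\begin{itemize}
\item (Lelong) A closed $n$-dimensional complex submanifold of an open ball of radius $\varrho$ in $\C^M$ which passes through the centre has volume at least $\omega\varrho^{2n}$.
\item (Wirtinger) An $n$-dimensional projective variety has Fubini--Study volume $\omega$ times its degree.
\item A proper holomorphic map from an $n$-dimensional complex submanifold of an open subset of $\C^M$ to $D$ is an open map and a finite branched covering. Symmetric polynomials in the values of a holomorphic function on its fibres, counted with multiplicity, are holomorphic on $D$.
\end{itemize}

\subsection{A chart containing many points}
The first lemma is the complex form of Forster's theorem on isotropic position \cite{Forster}; see also \cite{Barthe}. We include the short proof.

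\begin{lemma}\label{lem:forster}
Let $N>d$, and suppose that any $d$ of the vectors $v_1,\dots,v_N\in\C^d$ are linearly independent. Then there is $A\in SL_d(\C)$ such that the unit vectors $u_j=Av_j/|Av_j|$ satisfy
\[
\sum_j|\langle u_j,\xi\rangle|^2=\frac Nd|\xi|^2\qquad\text{for all }\xi\in\C^d .
\]
\end{lemma}

\begin{proof}
By compactness of Grassmannians there is $c>0$ such that, for $0\leq i<d$, at most $i$ of the $v_j$ are at distance less than $c$ from any given $i$-dimensional subspace. If $A\in SL_d(\C)$ has singular values $\sigma_1\geq\dots\geq\sigma_d$, it follows that at most $i$ of the numbers $|Av_j|$ are less than $c\sigma_{d-i}$. Therefore $\prod_j|Av_j|\geq c^N\sigma_1^{N-d}$, and this product attains its minimum at some $A$. Differentiating along $e^{tH}A$ gives $\sum_j\langle Hu_j,u_j\rangle=0$ for all traceless Hermitian $H$. So $\sum_ju_ju_j^*$ is a scalar matrix, and its trace is $N$.
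\end{proof}

The next lemma is a variant of the construction of Weierstrass polydiscs by Binyamini and Novikov \cite{BN}, and uses an entropy argument in the same spirit. It is essential for us that the constants do not depend on the ambient dimension.

\begin{lemma}\label{lem:proj}
Given $n$ and $V$, there exist $\rho>0$ and $\nu$ with the following property. Let $X\ni0$ be a closed $n$-dimensional complex submanifold of the open unit ball of some $\C^M$, with $\vol X\leq V$. Then there are an open set $U\subset X$ and a proper holomorphic map $\phi:U\to D$ of degree at most $\nu$, such that every $x\in X$ with $|x|\leq\rho$ lies in $U$ and satisfies $|\phi(x)|\leq1/4$.
\end{lemma}

\begin{proof}
Constants depend only on $n$ and $V$. By Lelong's bound, a maximal $\frac14$-separated subset of $Y=X\cap\{|x|\leq\frac34\}$ has at most $8^{2n}V/\omega$ points. Hence there is a linear subspace $E$, with $n\leq\dim E\leq C$, such that every point of $Y$ is within distance $\frac14$ of $E$.

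Let $0<\eta<1/8$. The interval $[\frac12,\frac34]$ contains at least $1/(16\eta)$ disjoint open intervals of length $2\eta$. For the midpoint $R$ of one of them,
\[
\vol\big(X\cap\{R-\eta<|x|<R+\eta\}\big)\leq16\eta V.
\]
By Lelong's bound again, a maximal $2\eta$-separated subset $\mathcal N$ of $X_R=X\cap\{|x|=R\}$ has at most $C\eta^{1-2n}$ points.

Let $L:\C^M\to\C^n$ be the orthogonal projection to $E$, followed by a Haar-random unitary map of $E$ and by the projection to the first $n$ orthonormal coordinates of $E$. The projection of any $x\in\mathcal N$ to $E$ has length at least $\frac14$, so the probability that $|Lx|\leq3\eta$ is at most $C\eta^{2n}$. Thus, for a sufficiently small $\eta=\eta(n,V)$, some $L$ satisfies $|L|>3\eta$ on $\mathcal N$. Since $L$ is $1$-Lipschitz, $|L|>\eta$ on $X_R$.

Put $U=\{x\in X:|x|<R,\ |Lx|<\eta\}$ and $\phi=L/\eta$. The last inequality shows that $\phi:U\to D$ is proper. As $L$ does not increase volume, $\omega\eta^{2n}\deg\phi\leq V$. It remains to take $\rho=\eta/4$.
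\end{proof}

\begin{prop}\label{prop:chart}
Let $F:\C^n\to\C^m$ be a proper polynomial map of degree at most $k$, and put $d=\binom{n+k}{n}$. Let $S\subset\{|F|\leq1\}$ be a set of $N>d$ points such that no non-zero polynomial of degree at most $k$ vanishes at $d$ of them. Then there are an open set $U\subset\{|F|<4\}$ and a proper holomorphic map $\phi:U\to D$ of degree at most $\nu(n)$ such that
\[
\#\{x\in S\cap U:|\phi(x)|\leq1/4\}\geq c(n)N/k^n .
\]
\end{prop}

\begin{proof}
Let $\Psi_0:\C^n\to\C^d$ be the vector of monomials of degree at most $k$. Apply Lemma \ref{lem:forster} to the vectors $\Psi_0(x)$, $x\in S$, and set
\[
\Psi=A\Psi_0,\qquad \Theta(z)=\big[(1,F(z))\otimes\Psi(z)\big]\in\P^M .
\]
The map $\Theta$ is an injective immersion given by polynomials of degree at most $2k$. By the theorems of B\'ezout and Wirtinger,
\begin{equation}\label{eq:vol}
\vol\Theta(\C^n)\leq\omega(2k)^n .
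\end{equation}
The Fubini--Study distance is given by $\cos\dist([\xi],[\xi'])=|\langle\xi,\xi'\rangle|$ for unit vectors. These cosines multiply under tensor products. So $\dist(\Theta(z),\Theta(x))$ is at least the distance between $[\Psi(z)]$ and $[\Psi(x)]$, and at least the distance between $[1:F(z)]$ and $[1:F(x)]$.

For $x\in S$ let $W_x=\{z:\dist(\Theta(z),\Theta(x))<\pi/6\}$. Since $|F(x)|\leq1$, on $W_x$ we have $|F|<\tan(\pi/4+\pi/6)<4$. As $F$ is proper, $W_x$ is bounded. Hence $\Theta$ embeds $W_x$ as a closed submanifold of the ball of radius $\pi/6$ about $\Theta(x)$. If $\Theta(x)=[\xi]$ with $|\xi|=1$, the map $y\mapsto[\xi+y/\sqrt3]$ identifies the unit ball of $\xi^\perp$ with this ball, and it is bi-Lipschitz with an absolute constant.

By the choice of $A$, for every $z$,
\[
\sum_{x\in S}\cos^2\dist([\Psi(z)],[\Psi(x)])=N/d .
\]
So $z$ belongs to at most $4N/(3d)$ of the sets $W_x$. Using \eqref{eq:vol} and $d\geq k^n/n!$, we get
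\[
\sum_{x\in S}\vol\Theta(W_x)\leq C(n)N .
\]
Call $x$ \emph{good} if $\vol\Theta(W_x)\leq2C(n)$. At least half of the points are good. For each good $x$, Lemma \ref{lem:proj} gives an open set $U_x\subset W_x$ and a proper map $\phi_x:U_x\to D$ of degree at most $\nu(n)$. It also gives $\rho_n\in(0,\pi/6)$, depending only on $n$, such that
\[
\dist(\Theta(z),\Theta(x))\leq\rho_n\quad\Longrightarrow\quad z\in U_x,\ \ |\phi_x(z)|\leq1/4 .
\]
Take a maximal set of good points whose images under $\Theta$ are $\rho_n$-separated. By Lelong's bound and \eqref{eq:vol}, it has $O(k^n)$ elements. The image of one of them, say $x$, is therefore within distance $\rho_n$ of the images of at least $c(n)N/k^n$ good points. Take $U=U_x$ and $\phi=\phi_x$.
\end{proof}

\subsection{Counting inside one chart}
We now combine Taylor approximation with the real B\'ezout bound, as in \cite{Yomdin,BPPPSS,BPPSS}. The additional difficulty is that $|F|^2$ is a multivalued function on $D$.

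\begin{prop}\label{prop:local}
Let $F:\C^n\to\C^m$ be holomorphic, $\psi=|F|^2$ and $0<\eps\leq1$. Let $U\subset\{|F|<4\}$ be open and let $\phi:U\to D$ be a proper holomorphic map of degree $\nu$. Suppose that $\Omega_1,\dots,\Omega_N\subset\C^n$ are pairwise disjoint open sets, and that the points $x_j\in\Omega_j\cap U$ satisfy
\[
|\phi(x_j)|\leq1/4,\qquad t_j:=\psi(x_j)<1,\qquad \psi>t_j+\eps\ \text{ on }\partial\Omega_j .
\]
Then $N\leq C(n,\nu)(\log(2/\eps))^{2n}$.
\end{prop}

\begin{proof}
For $u,u'\in D$ put
\[
Q(u,u',t)=\prod_{y\in\phi^{-1}(u)}\ \prod_{y'\in\phi^{-1}(u')}\big(t-\langle F(y),F(y')\rangle\big),
\]
where fibres are taken with multiplicity. This is a monic polynomial in $t$ of degree $q=\nu^2$. Its coefficients are holomorphic in $(u,\overline{u'})\in D\times D$ and are bounded by $17^q$. The function $R(u,t)=Q(u,u,t)$ is real for real $t$, and
\begin{equation}\label{eq:graph}
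R(\phi(y),\psi(y))=0\qquad\text{for all }y\in U .
\end{equation}
Let $\eta=\frac13(\eps/8)^q$. Truncating the Taylor series of the coefficients, we obtain a real polynomial $\tilde R(u,t)$ with
\[
|R-\tilde R|\leq\eta\qquad\text{for }|u|\leq1/2,\ \ 0\leq t\leq2 .
\]
It has degree at most $q$ in $t$, and degree at most $\ell\leq C(\nu)\log(2/\eps)$ in $u\in\R^{2n}$. Set
\[
H(u,t)=\big(\tilde R(u,t)^2-\eta^2\big)\big(\tfrac14-|u|^2\big).
\]

Consider the bounded open sets
\[
\Sigma_j=\big\{(\phi(y),t):\ y\in\Omega_j\cap U,\ |\phi(y)|<\tfrac12,\ \psi(y)<t<t_j+\eps\big\}.
\]
Since the $\Omega_j$ are disjoint, no point lies in more than $\nu$ of the $\Sigma_j$. Let $(u,t)\in\partial\Sigma_j$. By properness, $u=\phi(y)$ for some $y\in\overline{\Omega}_j\cap U$ with $\psi(y)\leq t\leq t_j+\eps$. Such a $y$ is not on $\partial\Omega_j$. Consequently $|u|=\frac12$, or $t=\psi(y)$, or $t=t_j+\eps$. In the first two cases $H(u,t)\leq0$, by \eqref{eq:graph}.

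By Chebyshev's theorem, a monic polynomial of degree $q$ has modulus at least $(\eps/8)^q=3\eta$ somewhere on any closed interval of length $\eps/2$. Applying this to $R(\phi(x_j),\cdot)$, we find a point of $\Sigma_j$ at which $H>0$ and $t\leq t_j+\eps/2$. Hence, for all $\xi\in\R^{2n}$ with $|\xi|<1$ and all sufficiently large $T$, the maximum of $He^{-\xi\cdot u-Tt}$ over each $\overline{\Sigma}_j$ is positive and is attained inside $\Sigma_j$. At a maximum point,
\begin{equation}\label{eq:crit}
\nabla H=H\cdot(\xi,T),\qquad H>0 .
\end{equation}
By Sard's theorem we may take $(\xi,T)$ to be a regular value of $\nabla\ln H$ on $\{H>0\}$. The solutions of \eqref{eq:crit} are then non-degenerate zeros of $2n+1$ polynomials of degree at most $2\ell+2$ in $u$ and at most $2q$ in $t$. By B\'ezout's theorem on $\P^{2n}\times\P^1$ (see \cite{MS}), there are at most $(2n+1)(2\ell+2)^{2n}\cdot2q$ of them. The number $N$ is at most $\nu$ times this.
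\end{proof}

\subsection{Proof of Theorem \ref{thm:bars}}\label{sec:bars}
Let $\psi=|F|^2$. Order the points of $\C^n=\R^{2n}$ by the value of $\psi$, breaking ties lexicographically. Since $\psi$ is proper, each component of $\{\psi<t\}$ has a first point. Let $I_x$ be the set of those $t>\psi(x)$ for which $x$ is the first point of its component of $\{\psi<t\}$. If $I_x$ is non-empty, it is an interval with left endpoint $\psi(x)$. These intervals are the \emph{bars} of degree zero. By construction,
\begin{equation}\label{eq:b0}
\#\{\text{components of }\{\psi<t\}\}=\#\{x:t\in I_x\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bars}]
Take any $N$ bars $I_{x_1},\dots,I_{x_N}$ with $\psi(x_j)<1$ and with lengths greater than $\eps$. Choose $\eps'>\eps$ smaller than all these lengths. Let $\Omega_j$ be the component of $\{\psi<\psi(x_j)+\eps'\}$ containing $x_j$. These sets are disjoint. Indeed, if $x_i$ precedes $x_j$ and $\Omega_i$ meets $\Omega_j$, then $\Omega_i\subset\Omega_j$, and $x_j$ is not the first point of $\Omega_j$.

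The conditions $x_j\in\Omega_j$, $\psi(x_j)<1$ and $\min_{\partial\Omega_j}\psi>\psi(x_j)+\eps$ are open in $x_j$. We may therefore move the points slightly, keeping the $\Omega_j$ fixed, so that no non-zero polynomial of degree at most $k$ vanishes at $d=\binom{n+k}{n}$ of them. If $N\leq d$ we are done, because $d\leq(2k)^n$. Otherwise, apply Proposition \ref{prop:chart}, and then apply Proposition \ref{prop:local} to the points which it selects. This gives $c(n)N/k^n\leq C(n)(\log(2/\eps))^{2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
\begin{proof}
We only use that $\mu(f,ar)\leq2^K\delta$ with $K\geq1$. This condition survives when $a$ or $r$ is decreased. So we may assume $a\leq2$. Summing over dyadic intervals, it suffices to treat $s\in[r/2,r]$, with an exceptional set of measure at most $\eps r/2$. We normalize $r=\delta=1$.

Put $\theta=(a-1)^24^{-K}/100$. By Cauchy's estimates, the Taylor polynomial of $f$ of degree less than $k$ differs from $f$ on $B_1$ by at most $\frac a{a-1}a^{-k}2^K$, see \cite[Proposition 2.1]{BPPSS}. Hence there is a polynomial map $p$ of degree at most $k\leq C(a)K$ with $|f-p|\leq\theta$ on $B_1$. Let
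\[
F(z)=(z,2p(z)),\qquad\psi=|F|^2 .
\]
We claim that for $s\in[\frac12,1]$,
\begin{equation}\label{eq:reduction}
\zeta(f,s,1)\leq\#\{\text{components of }\{\psi<s^2\}\}.
\end{equation}
Clearly $\{\psi<s^2\}\subset\{|f|\leq1\}\cap B_s$. So it is enough to join any zero $z\in B_s$ of $f$ to $\{\psi<s^2\}$ inside the larger set. On $B_1$ we have $\|df\|\leq2^K/(a-1)$. Thus, on the segment from $z$ to $z'=(1-\theta)z$,
\[
|f|\leq\frac{\theta2^K}{a-1}=\frac{\sqrt\theta}{10}<1 .
\]
Since $\theta\leq\sqrt\theta/10$, we get $|p(z')|\leq\sqrt\theta/5$. Therefore $\psi(z')\leq s^2-\theta/4+4\theta/25<s^2$, which proves \eqref{eq:reduction}.

By \eqref{eq:b0}, it remains to count the bars of $\psi$ containing $s^2$. Discard the bars which do not start below $1$, and intersect the others with $[0,1]$. By Theorem \ref{thm:bars}, for $0<\eps\leq1$ the resulting intervals of length at most $\eps$ have total length at most
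\begin{equation}\label{eq:short}
\sum_{i\geq0}2^{-i}\eps\cdot Ck^n\Big(\log\frac{2^{i+2}}\eps\Big)^{2n}\leq C'\eps\,k^n\Big(\log\frac2\eps\Big)^{2n}.
\end{equation}
Note that $ds\leq d(s^2)$ on $[\frac12,1]$. Taking $\eps=1$ in \eqref{eq:short} gives \eqref{eq:mean}. For general $\eps$, Markov's inequality shows that, outside a set of $s$ of measure $\eps/2$, at most $2C'k^n(\log(2/\eps))^{2n}$ of these short intervals contain $s^2$. The longer intervals are counted by Theorem \ref{thm:bars}. This proves \eqref{eq:most}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deep}]
Use \eqref{eq:most} with $\eps/2$ in place of $\eps$, and pick a non-exceptional $s\in[(1-\eps)r,r]$. Each component in question contains one of the components counted by $\zeta(f,s,\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
Let $b=\sqrt a$. For large $j$, apply \eqref{eq:most} with $b$, $b^j$ and $b^{-2j}$ in place of $a$, $r$ and $\eps$. The exceptional set has measure at most $b^{-j}$, which is summable. For $r\in[b^{j-1},b^j]$ we have $\mu(f,b^{j+1})\leq\mu(f,ar)$ and $\log(2b^{2j})\leq3\log r$.
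\end{proof}

\section{Maps with many coarse zeros}\label{sec:lower}

We begin with the geometric picture for $n=3$. Take $K=k^2$ and $\gamma=2^{-Lk}$ with a large constant $L$, and consider the curve
\[
z_1^k=1+\gamma^2t,\qquad z_2^K=1+i\gamma t^k,\qquad(z_1z_2z_3)^K=1-\gamma^3(1-t)^k .
\]
For bounded $t$ it stays very close to the torus $|z_1|=|z_2|=|z_3|=1$, which lies on the sphere of radius $\sqrt3$. It enters the ball only if $t^k$ is almost real and $(1-t)^k$ has positive real part. The variable $z_1$ is too close to the unit circle to affect this. As in Wilmshurst's harmonic polynomials with many zeros \cite{Wilmshurst}, from which we borrow the pair $t^k$, $(1-t)^k$, these two real conditions cut out about $k^2$ regions of the $t$-plane. Over each region the curve has $kK^2$ sheets. This gives about $K^{7/2}$ components, whereas the equations of the curve have degree $O(K)$ and coefficients of size $2^{O(K)}$.

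In general we fix $n$ and $v$ as in Theorem \ref{thm:lower}, let $k$ be a large integer, and put
\[
h=n-2v\geq v,\qquad q=k^v,\qquad d=k^h,\qquad K=qd=k^{n-v}.
\]
In this section constants depend only on $n$. We shall use $v$ variables $t_1,\dots,t_v$, and we need to express their powers up to the $d$-th through monomials of degree $O(q)$ in $h$ variables. The following lemma does this. It is trivial when $n=3v$.

\begin{lemma}\label{lem:lattice}
There is a surjective homomorphism $\alpha:\Z^h\to\Z^v$, with matrix entries $O(d/q)$, such that $\ker\alpha$ has a basis of vectors of length $O(q)$, and every vector of $\Z^v$ of length at most $d$ has a preimage of length $O(q)$.
\end{lemma}

\begin{proof}
Identify $\Z^h$ with the polynomials in $\Z[y]$ of degree less than $h$, using the basis
\[
y^i\quad(0\leq i<h-v),\qquad y^{h-v}(y-k)^j\quad(0\leq j<v).
\]
Identify $\Z^v$ with $\Z[y]/((y-k)^v)$, using the basis $(y-k)^j$. Let $\alpha$ be the reduction map. It is surjective, and its entries are $O(k^{h-v})=O(d/q)$. Its last $v$ columns form the matrix $J$ of multiplication by $(k+x)^{h-v}$ in $\R[x]/(x^v)$, so $\|J^{-1}\|=O(q/d)$.

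The polynomials $y^i(y-k)^v$, $0\leq i<h-v$, form a basis of the kernel. Their first $h-v$ coordinates are $O(q)$. By the bounds on $\alpha$ and $J^{-1}$, so are their last $v$ coordinates. Finally, a vector of length at most $d$ has a real preimage of length $O(q)$, obtained from $J^{-1}$. This differs from an integer preimage by a real combination of the basis of the kernel. Rounding the coefficients gives the last claim.
\end{proof}

\subsection{Coordinates near the torus}
Let $\lambda_1,\dots,\lambda_{h-v}$ be this basis of $\ker\alpha$. For $1\leq b\leq v$ and $0\leq j\leq d$, choose $m_{b,j}\in\Z^h$ of length $O(q)$ with $\alpha(m_{b,j})=je_b$, where $e_1,\dots,e_v$ is the standard basis of $\Z^v$. For $\tau\in(\C^*)^h$ define
\[
A_{2b-1}(\tau)=\tau^{m_{b,d}},\qquad A_{2b}(\tau)=\sum_{j=0}^d(-1)^j\binom dj\tau^{m_{b,j}} .
\]
Let $\gamma=2^{-Ld}$, where the constant $L$ is chosen below. The map $z\mapsto u$ given by
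\[
u=\big(z_1^d,\dots,z_h^d,\ z_{h+1}^K,\dots,z_{n-1}^K,\ (z_1\cdots z_n)^K\big)
\]
is an unramified covering of $(\C^*)^n$ of degree $d^hK^{2v}$. We define rational functions $\tau$, $t=(t_1,\dots,t_v)$ and $w=(w_1,\dots,w_{n-v})$ of $u$, and hence of $z$, by
\begin{align*}
\tau_j&=\gamma^{-2}(u_j-1) &&(1\leq j\leq h),\\
t_b&=\tau^{m_{b,1}} &&(1\leq b\leq v),\\
w_j&=\tau^{\lambda_j}-1 &&(1\leq j\leq h-v),\\
w_{h-v+l}&=u_{h+l}-1-i\gamma A_l(\tau) &&(1\leq l<2v),\\
w_{n-v}&=u_n-1+\gamma^3A_{2v}(\tau).
\end{align*}
The vectors $m_{b,1}$ and $\lambda_j$ form a basis of $\Z^h$. Hence, if $t\in(\C^*)^v$ and $|w|<1$, then $\tau$ and $u$ are uniquely determined by $(t,w)$ and depend on it holomorphically.

Let $T\subset\C$ be the set where both $\arg t$ and $-\arg(1-t)$ belong to $[\pi/6,\pi/3]$. These two angles identify $T$ with a square, and by the sine rule $\frac12\leq|t|,|1-t|\leq1$ on $T$. A \emph{cell} is a closed square of side $3\pi/(2d)$ in these angle coordinates, centred at a point of $(2\pi/d)\Z^2$ and contained in $T$. A \emph{box} is a product of $v$ cells. The boxes are pairwise disjoint, and there are at least $cd^{2v}$ of them. Put
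\[
a_{2b-1}(t)=t_b^d,\qquad a_{2b}(t)=(1-t_b)^d .
\]
Then $2^{-d}\leq|a_l|\leq1$ on $T^v$. At the centre of a box all the $a_l$ are positive. At every boundary point of a box, some $a_l$ has argument $\pm3\pi/4$.

From now on let $t\in T^v$ and $|w|\leq\gamma^4$. We write $O_*(y)$ for a quantity of modulus at most $2^{Cd}y$, with $C$ independent of $k$ and $L$. If $m\in\Z^h$ has length $O(q)$, then $|\alpha(m)|=O(d)$ and
\[
\tau^m=t^{\alpha(m)}\prod_{j\leq h-v}(1+w_j)^{c_j},
\]
where the integers $c_j$ are bounded by a power of $k$, by Cramer's rule. Consequently,
\begin{equation}\label{eq:approx}
2^{-Cd}\leq|\tau^m|\leq2^{Cd},\qquad A_l(\tau)=a_l(t)+O_*(\gamma^4).
\end{equation}
In particular, for large $L$ all the $u_j$ are within $\frac12$ of $1$, and the covering $z\mapsto u$ is trivial over this polydisc. Each box $\beta$ therefore gives $d^hK^{2v}$ compact sets $W\subset\C^n$, each identified with $\beta\times\{|w|\leq\gamma^4\}$ by the holomorphic coordinates $(t,w)$. We call these sets \emph{traps}. They are pairwise disjoint, and their number is at least
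\begin{equation}\label{eq:count}
c\,d^{2v+h}K^{2v}=c\,K^nd^v=c\,K^\kappa .
\end{equation}

\begin{lemma}\label{lem:ball}
If the constant $L$ is large enough, every trap lies in $B_{2\sqrt n}$. Moreover, on a trap with box $\beta$ we have $|z|^2<n-\gamma^4$ when $t$ is the centre of $\beta$, and $|z|^2>n+\gamma^4$ when $t\in\partial\beta$.
\end{lemma}

\begin{proof}
Put $x_j=\ln|z_j|$ and $\sigma=x_1+\dots+x_n$. By \eqref{eq:approx},
\begin{align*}
x_j&=O_*(\gamma^2) &&(1\leq j\leq h),\\
Kx_{h+l}&=-\gamma\operatorname{Im}a_l+O_*(\gamma^2) &&(1\leq l<2v),\\
K\sigma&=-\gamma^3\operatorname{Re}a_{2v}+O_*(\gamma^4).
\end{align*}
Thus all the $x_j$, including $x_n$, lie in $[-\frac12,\frac12]$, which gives the first claim. On this interval $x^2\leq e^{2x}-1-2x\leq3x^2$. Hence
\[
2\sigma+\sum_jx_j^2\leq|z|^2-n\leq2\sigma+3\sum_jx_j^2 .
\]
At the centre of $\beta$ all the $x_j$ are $O_*(\gamma^2)$, so $|z|^2-n\leq-2^{-d}\gamma^3/K+O_*(\gamma^4)$. If $\arg a_{2v}=\pm3\pi/4$, then $|z|^2-n\geq2^{-d}\gamma^3/K-O_*(\gamma^4)$. If $\arg a_l=\pm3\pi/4$ for some $l<2v$, then $|x_{h+l}|\geq2^{-d-1}\gamma/K$, and so $|z|^2-n\geq4^{-d-1}\gamma^2/K^2-O_*(\gamma^3)$. Since $K\leq d^2$, in each case the main term exceeds the error by more than $\gamma^4$ when $L$ is large.
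\end{proof}

\subsection{The polynomial maps}
Fix such an $L$. Let $m_0=O(q)$ be a positive integer bounding the moduli of all coordinates of the $\lambda_j$ and the $m_{b,j}$. Put
\[
G=2^{L'K}z_1^K(\tau_1\cdots\tau_h)^{m_0},\qquad P_k=G\cdot w .
\]
On the traps $|z_1^K|=|u_1|^q\geq2^{-q}$. By \eqref{eq:approx}, we can thus choose the constant $L'$ so that
\begin{equation}\label{eq:G}
|G|\geq4^K\gamma^{-4}\qquad\text{on all traps.}
\end{equation}
The map $P_k:\C^n\to\C^{n-v}$ is polynomial in $z$ and divisible by $z_1^K$. It is built from $O(q)$-fold products of the $\tau_j$, which have degree $d$ and coefficients $2^{O(d)}$. Hence its degree is $O(K)$, and the sum of the moduli of its coefficients is $2^{O(K)}$. It follows that, for a constant $C_1$,
\begin{equation}\label{eq:growth}
|P_k(z)|\leq\big(C_1|z|(1+|z|)^{C_1}\big)^K .
\end{equation}

\begin{prop}\label{prop:poly}
Let $k$ be large, and let $g:\C^n\to\C^{n-v}$ be continuous with $|g-P_k|\leq4^K/4$ on $B_{2\sqrt n}$. Then $\zeta(g,s,\delta)\geq cK^\kappa$ whenever $|s^2-n|\leq\gamma^4$ and $0<\delta\leq4^K/2$.
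\end{prop}

\begin{proof}
Let $W$ be a trap with box $\beta$. By \eqref{eq:G}, $|g/G-w|\leq\gamma^4/4$ on $W$. Fix $t$ at the centre of $\beta$. Then $w\mapsto w-g/G$ maps the ball $\{|w|\leq\gamma^4\}$ into itself, so by Brouwer's theorem $g$ has a zero in $W$ with this value of $t$. By Lemma \ref{lem:ball}, this zero lies in $B_s$.

At a point of $\partial W$, either $t\in\partial\beta$ or $|w|=\gamma^4$. In the first case the point is outside $B_s$, by Lemma \ref{lem:ball}. In the second, $|g|\geq\frac34\cdot4^K>\delta$. Hence the component of $\{|g|\leq\delta\}\cap B_s$ through our zero is contained in $W$. Now use \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:growth}, there is $c_1>0$ such that
\[
|P_k(z)|\leq2^{-K}e^{3C_1K|z|}\ \ \text{for all }z,\qquad|P_k(z)|\leq2^{-K}\ \ \text{for }|z|\leq c_1 .
\]
Take a rapidly increasing sequence $k_j$, put $K_j=k_j^{n-v}$, and define
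\[
g(z)=\sum_{j\geq1}P_{k_j}(z/K_j),\qquad f=(g,0):\C^n\to\C^{n-v}\times\C^v .
\]
The series converges locally uniformly, and $|f(z)|\leq e^{3C_1|z|}$.

We choose the $k_j$ inductively, subject to two conditions. First, $c_1K_{j+1}\geq2\sqrt nK_j$. Second, the sum of the first $j-1$ terms, which is a polynomial fixed before $k_j$ is chosen, is at most $2^{K_j}$ on $B_{2\sqrt nK_j}$. Then
\[
|g(K_jz)-P_{k_j}(z)|\leq2^{K_j}+1\leq4^{K_j}/4\qquad\text{on }B_{2\sqrt n}.
\]
Put $r_j=\sqrt nK_j$. Proposition \ref{prop:poly} gives $\zeta(f,r_j,\delta)\geq cK_j^\kappa$ as soon as $\delta\leq4^{K_j}/2$.
\end{proof}

\begin{rmk}\label{rmk:log}
For $P_k$ and $\delta=1$, the count is at least $cK^nd^v$ on an interval of radii of length $2^{-O(d)}$, while $\log\mu(P_k,4\sqrt n)=O(K)$. So for $n\geq3$ the exponent $2n$ in \eqref{eq:most} cannot be replaced by a number smaller than $\lfloor n/3\rfloor$.
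\end{rmk}

\begin{rmk}
The failure of the exponent $n$ is not caused by the vanishing components of $(P_k,0)$. Replace them by $\prod_{t^*}(t_b-t^*)$, $1\leq b\leq v$, where $t^*$ runs over the centres of the cells. Clear denominators by a monomial in $\tau$, and multiply by a very small constant. The bound on the maximum modulus persists, and each trap now contains a \emph{simple} zero in $B_{\sqrt n}$, at $w=0$ over the centre of its box. These zeros still lie in distinct components.
\end{rmk}

\section{Comparison with other results}\label{sec:comparison}

The closest earlier result with exponent $n$ is \cite[Theorem 1.7]{BPPSS}. For $m=n$, it bounds by $CK^n$ the number of zeros in \emph{islands}, that is, in components of $\{|f|\leq\delta\}\cap B_r$ which do not meet $\partial B_r$. Its proof uses Rouch\'e's theorem, which does not apply to the remaining components. Corollary \ref{cor:deep} covers all components, except those whose zeros all lie very close to the sphere. Theorem \ref{thm:lower} shows that for $n\geq3$ this last class can outnumber the others by a power of $K$.

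Carlson \cite{Carlson} obtained a transcendental B\'ezout bound by moving the value rather than the radius. For maps of order at most $\rho$, he counts the actual zeros of $f+c$ for almost every small $c$ and obtains the exponent $(2n-1)\rho+1+o(1)$, see \cite[Remark 1.4]{BPPSS}. Inequality \eqref{eq:old} gives $(2n-1)\rho+o(1)$ for the coarse count. Corollary \ref{cor:order} keeps the value fixed and lowers this to $n\rho+o(1)$, off a set of radii of finite measure.

Finally, the examples of \cite{CS} and of \cite{Stoj} have arbitrarily many actual zeros. Like ours, they are built as rapidly converging series. However, the coarse count of the Cornalba--Shiffman map grows only like $\log r$ \cite[Theorem 1.5]{BPPSS}. The excess zeros in Theorem \ref{thm:lower} are of a different kind: they are kept apart by the boundary of the ball, and so they survive the coarse count.

\end{document}
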